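\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\announce}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bK}{\mathbf K}
\newcommand{\EE}{\underline E}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{Stabilisation of $h$--cobordisms in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Whitehead torsion is represented by an $8\times 8$ matrix, provided the group satisfies the Farrell--Jones conjecture and its finite subgroups have trivial $K_{-1}$. Consequently, $h$--cobordant closed $4$--manifolds with such a fundamental group become $s$--cobordant after eight stabilisations, and homeomorphic if the group is also virtually solvable. For all hyperbolic groups, ${\rm CAT}(0)$ groups and mapping class groups we obtain a bound which depends on the group alone.
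\end{abstract}

\maketitle

\section*{Introduction}
To \emph{stabilise} a $4$--manifold is to form its connected sum with $S^2\times S^2$. Wall \cite{Wall} proved that $h$--cobordant simply connected closed smooth $4$--manifolds become diffeomorphic after finitely many stabilisations, and the same holds for every fundamental group, see Lawson \cite{Lawson}. Wall's stabilisation problem asks how many are needed. In its strong form it asks whether one is enough, and in its weak form whether some fixed number is enough. We study the weak form for $h$--cobordant manifolds which are not simply connected.

The known upper bounds concern homeomorphism and come from cancellation theorems, which apply to all stably homeomorphic pairs of equal Euler characteristic. Hambleton and Kreck \cite{HK} showed that one stabilisation suffices for oriented manifolds with finite fundamental group. Crowley and Sixt \cite{CS} treated polycyclic--by--finite groups and Khan \cite{Khan} virtually abelian groups, with bounds growing linearly in the Hirsch length. No universal cancellation bound exists: Nicholson \cite{Nicholson} recently constructed, for every $k\geq 1$, closed smooth $4$--manifolds which are diffeomorphic after $k$ stabilisations but not homotopy equivalent after $k-1$.

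We show that $h$--cobordant pairs behave differently. What has to be controlled is the \emph{size} of a Whitehead torsion, that is, the least $n$ for which it is represented in $\GL_n(\Z\pi)$. Bass's stable range theorem \cite{Bass} bounds the size by $d+2$ if $\pi$ is virtually abelian of rank $d$. Suslin's work on Laurent polynomial rings \cite{Suslin} removes the dependence on $d$ for abelian groups, and Magurn, Oliver and Vaserstein \cite{MOV} studied which torsions over finite groups have size one. Our main result requires no finiteness property of the group ring. We write $\Wh(\pi)_n$ for the subgroup of torsions of size at most $n$.

\announce{Theorem \ref{main}}{If $\pi$ is a Farrell--Jones group, then $\Wh(\pi)/\Wh(\pi)_8$ is a subquotient of the Bredon homology group $H_2^\pi(\EE\pi;K_{-1})$.}

The Farrell--Jones groups include hyperbolic groups, ${\rm CAT}(0)$ groups, mapping class groups and virtually solvable groups. For $4$--manifolds we deduce the following, in both the smooth and the topological category.

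\announce{Theorem \ref{four}}{Let $\pi$ be a Farrell--Jones group with $K_{-1}(\Z F)=0$ for all finite subgroups $F$. Then $h$--cobordant closed $4$--manifolds with fundamental group $\pi$ are $s$--cobordant after eight stabilisations.}

\announce{Corollary \ref{homeo}}{If $\pi$ is moreover virtually solvable, they are homeomorphic after eight stabilisations.}

The condition on $K_{-1}$ holds for groups $F$ of odd prime power order and for abelian $2$--groups. Thus Corollary \ref{homeo} covers the crystallographic groups of every dimension with such a point group, where the earlier bounds grow with the dimension. It also covers solvable groups of infinite rank, to which they do not apply. In the smooth category, Theorem \ref{four} reduces the weak form of Wall's problem for these groups to the case of $s$--cobordisms.

Without any condition on $K_{-1}$ we obtain a bound depending only on $\pi$, provided $\EE\pi$ has a model with cocompact $2$--skeleton (Corollary \ref{finitetype}). In higher dimensions the same bounds limit the number of handles needed for an $h$--cobordism (Corollary \ref{morse}).

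These results solve the stabilisation problem only in part. They do not show that one stabilisation is enough, they do not cover all groups, and they give no bound for diffeomorphism of smoothly $s$--cobordant manifolds. In particular, they say nothing about the simply connected smooth case.

Whitehead groups need not be generated by the Whitehead groups of virtually cyclic subgroups. Further elements arise from projective modules placed on the edges of a graph of groups, and the obvious matrices for these grow with the graph. Our main step, Proposition \ref{moves}, compresses such a matrix to size eight, however large the graph. It uses the patching construction of Section \ref{patched}, which applies to the modules in question by Section \ref{fbc}. The proof of Theorem \ref{main} is completed in Section \ref{assembly}.

\section{The size of a Whitehead torsion}\label{size}
Let $\pi$ be a group and $\Lambda=\Z\pi$. Modules are right modules, and projective modules are finitely generated. The \emph{rank} of a projective $\Lambda$--module $P$ is the rank of the abelian group $P\otimes_\Lambda\Z$.

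We denote the images of $\GL_n(\Lambda)$ in $K_1(\Lambda)$ and in $\Wh(\pi)$ by $K_1(\Lambda)_n$ and $\Wh(\pi)_n$. These are subgroups, and they increase with $n$. For $n\geq1$ the trivial units lie in $K_1(\Lambda)_n$, so that
\[
\Wh(\pi)/\Wh(\pi)_n=K_1(\Lambda)/K_1(\Lambda)_n.
\]
The class of an automorphism of a direct summand of $\Lambda^n$ belongs to $K_1(\Lambda)_n$.

Davis and L\"uck \cite{DL} constructed a functor $\bK$ from the orbit category of $\pi$ to spectra, such that the $q$--th homotopy group of $\bK(\pi/H)$ is $K_q(\Z H)$ for all $q\in\Z$. It defines a homology theory $H_*^\pi(X;\bK)$ on $\pi$--CW--complexes. The skeleta $X^p$ give a spectral sequence
\begin{equation}\label{ss}
E^2_{p,q}=H_p^\pi(X;K_q)\ \Longrightarrow\ H^\pi_{p+q}(X;\bK),
\end{equation}
whose $E^2$--term is Bredon homology with coefficients $\pi/H\mapsto K_q(\Z H)$. The map from $X$ to a point induces the \emph{assembly map} $H_*^\pi(X;\bK)\to K_*(\Lambda)$.

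We call $\pi$ a \emph{Farrell--Jones group} if the assembly map is an isomorphism when $X$ is the classifying space for the family of virtually cyclic subgroups. This holds for hyperbolic groups \cite{BLR}, ${\rm CAT}(0)$ groups \cite{Wegner1}, virtually solvable groups \cite{Wegner2} and mapping class groups of surfaces \cite{BB}. Only surjectivity in degree one will be used. The classifying space for the family of finite subgroups is denoted by $\EE\pi$.

\begin{theorem}\label{main}
If $\pi$ is a Farrell--Jones group, then $\Wh(\pi)/\Wh(\pi)_8$ is a subquotient of $H_2^\pi(\EE\pi;K_{-1})$.
\end{theorem}

The proof occupies Sections \ref{patched} to \ref{assembly}.

\begin{corollary}\label{eight}
Let $\pi$ be a Farrell--Jones group, and suppose that $K_{-1}(\Z F)=0$ for every stabiliser $F$ of a $2$--cell in some model of $\EE\pi$. Then $\GL_8(\Z\pi)\to\Wh(\pi)$ is surjective.
\end{corollary}

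\begin{proof}
The group of Bredon $2$--chains is zero.
\end{proof}

\begin{corollary}\label{finitetype}
Let $\pi$ be a Farrell--Jones group, and suppose that some model of $\EE\pi$ has finitely many orbits of $2$--cells. Then there is an integer $n(\pi)$ for which $\GL_{n(\pi)}(\Z\pi)\to\Wh(\pi)$ is surjective.
\end{corollary}

\begin{proof}
For finite $F$ the group $K_{-1}(\Z F)$ is finitely generated \cite{Carter}. Hence $\Wh(\pi)$ is generated by $\Wh(\pi)_8$ and finitely many further elements. All of these lie in one subgroup $\Wh(\pi)_n$.
\end{proof}

\begin{remark*}
By Carter's computation \cite{Carter}, $K_{-1}(\Z F)$ vanishes if $F$ has odd prime power order or is an abelian $2$--group. Corollary \ref{finitetype} applies to all hyperbolic groups, ${\rm CAT}(0)$ groups and mapping class groups, since these have cocompact models of $\EE\pi$, see \cite{Lueck}, \cite{Ontaneda} and \cite{Mislin}.
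\end{remark*}

\begin{remark*}
The best constant in Corollary \ref{eight} lies between $2$ and $8$. Indeed, for $\pi=(\Z/3)^3$ there are non--zero torsions of determinant one \cite{ADOS}, and these cannot be represented by units.
\end{remark*}

\section{$h$--cobordisms}\label{hcob}
Manifolds are connected and need not be orientable. Unless a category is specified, statements may be read throughout in the smooth or throughout in the topological category. For a closed $4$--manifold $M$ we put $M_n=M\,\#\,n(S^2\times S^2)$.

\begin{theorem}\label{four}
Let $\pi$ be a Farrell--Jones group with $K_{-1}(\Z F)=0$ for all finite subgroups $F$. If $M$ and $M'$ are $h$--cobordant closed $4$--manifolds with fundamental group $\pi$, then $M_8$ and $M'_8$ are $s$--cobordant.
\end{theorem}

\begin{corollary}\label{homeo}
If $\pi$ is moreover virtually solvable, then $M_8$ and $M'_8$ are homeomorphic.
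\end{corollary}

\begin{proof}
Virtually solvable groups are good in the sense of Freedman and Quinn. A compact topological $5$--dimensional $s$--cobordism with good fundamental group is a product, by Theorem 7.1A in \cite{FQ}.
\end{proof}

Theorem \ref{four} follows from Corollary \ref{eight} and the next lemma, applied with $\sigma=-\tau(W,M)$. The lemma is a standard surgery argument of the kind used in \cite{Lawson} and \cite{Kreck}. We include it to keep track of the number of stabilisations.

\begin{lemma}\label{change}
Let $W$ be an $h$--cobordism between closed $4$--manifolds $M$ and $M'$ with fundamental group $\pi$, and let $\sigma\in\Wh(\pi)_n$. Then there is an $h$--cobordism between $M_n$ and $M'_n$ with torsion $\tau(W,M)+\sigma$.
\end{lemma}

\begin{proof}
Homology has coefficients in $\Lambda$. Attach $n$ trivial $2$--handles to each end of $W$, obtaining a cobordism $W'$ from $M_n$ to $M'_n$. Let $a_i$ and $b_i$ be the $2$--spheres formed from the cores of the handles attached to $M$ and to $M'$, respectively. Let $D_i$ be the cocores of the handles attached to $M$. Seen from $M_n$, these handles are $3$--handles with cores $D_i$.

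Hence $H_*(W',M_n)$ is free, with basis $b_1,\dots,b_n$ in degree $2$ and $D_1,\dots,D_n$ in degree $3$. The torsion of $(W',M_n)$ with respect to these bases is $\tau(W,M)$. The spheres $a_i$ can be pushed into $M_n$, and the intersection numbers are $a_i\cdot D_j=\delta_{ij}$ and $b_i\cdot D_j=0$.

Given $A\in\GL_n(\Lambda)$, tube together parallel copies of these spheres to represent the classes
\[
a_j+\sum_i b_iA_{ij},\qquad j=1,\dots,n,
\]
by disjoint framed spheres $S_j$ in the interior of $W'$. Let $W''$ be the result of surgery on the $S_j$, and let $T$ be the trace. Then $T$ is obtained from either of $W'\times I$ and $W''\times I$ by attaching $n$ handles of index $3$, so the fundamental group is unchanged.

The boundary map $H_3(T,W')\to H_2(W',M_n)$ has matrix $A$. Thus $H_*(T,M_n)$ is concentrated in degree $3$, with basis $D_1,\dots,D_n$, and $(T,M_n)$ has torsion $\tau(W,M)\pm[A]$, the sign being independent of $A$. The matrix of
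\[
H_3(T,M_n)\longrightarrow H_3(T,W'')
\]
consists of the intersection numbers $S_j\cdot D_i$, so it is the identity up to signs. Therefore $H_*(W'',M_n)=0$ and $\tau(W'',M_n)=\tau(W,M)\pm[A]$. By duality and Whitehead's Theorem, $W''$ is an $h$--cobordism. It remains to choose $A$ with $\pm[A]=\sigma$.
\end{proof}

Realising a prescribed torsion on an unstabilised smooth $4$--manifold is a delicate matter, see Kupers and Powell \cite{KP}. Taking $W=M\times I$ in Lemma \ref{change}, we obtain

\begin{corollary}\label{realise}
Let $M$ be a closed smooth $4$--manifold with fundamental group $\pi$ as in Theorem \ref{four}. Then every element of $\Wh(\pi)$ is the torsion of a smooth $h$--cobordism from $M_8$ to itself.
\end{corollary}

\begin{corollary}\label{morse}
Every smooth $h$--cobordism between closed manifolds of dimension at least $5$, with fundamental group as in Theorem \ref{four}, admits a Morse function with at most $16$ critical points.
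\end{corollary}

\begin{proof}
A matrix in $\GL_8(\Lambda)$ is realised by an $h$--cobordism with eight handles of index $2$ and eight of index $3$. In these dimensions an $h$--cobordism on a given manifold is determined by its torsion. Both facts are in Section 11 of \cite{Milnor}.
\end{proof}

\begin{remark*}
For the groups of Corollary \ref{finitetype}, the same proofs give Theorem \ref{four} and Corollaries \ref{homeo}, \ref{realise} and \ref{morse} with $n(\pi)$ and $2n(\pi)$ in place of $8$ and $16$.
\end{remark*}

\section{Patched modules}\label{patched}
We use a form of Milnor patching in which a localisation is glued to a completion, compare Karoubi \cite{Karoubi}. Fix an integer $N\geq2$ and put
\[
\widehat\Lambda=\varprojlim_s\Lambda/N^s\Lambda,\qquad B=\Lambda[1/N],\qquad C=\widehat\Lambda[1/N].
\]
As $\Lambda$ is a free abelian group, $B$ and $\widehat\Lambda$ are subrings of $C$ with intersection $\Lambda$. The subgroups $N^s\widehat\Lambda$ form a basis of neighbourhoods of zero for a ring topology on $C$, in which $B$ is dense. By the geometric series, a square matrix over $\widehat\Lambda$ which is congruent to the identity modulo $N$ is invertible.

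For $w\in\GL_m(C)$ define the $\Lambda$--module
\[
Q(w)=\{x\in B^m\mid wx\in\widehat\Lambda^m\}.
\]
Then $Q(1)=\Lambda^m$ and $Q(w\oplus w')=Q(w)\oplus Q(w')$. A module is \emph{patched} if it is isomorphic to $Q(w)$ for some $w\in\GL_2(C)$.

\begin{lemma}\label{merge}
For $w,w'\in\GL_2(C)$ there is an isomorphism
\[
Q(w)\oplus Q(w')\cong Q(ww')\oplus\Lambda^2.
\]
Consequently, a direct sum of three patched modules is a direct summand of $\Lambda^8$.
\end{lemma}

\begin{proof}
Let $v\in\GL_m(C)$, and let $e$ be a product of elementary $m\times m$ matrices over $C$. Approximating the entries of the factors by elements of $B$, we find $e_0\in\GL_m(B)$ so close to $e$ that $a=ve_0e^{-1}v^{-1}$ belongs to $\GL_m(\widehat\Lambda)$. Then
\[
Q(ve)=Q(ave)=Q(ve_0)=e_0^{-1}Q(v)\cong Q(v).
\]
Apply this to $v=w\oplus w'$ and $e=w'\oplus w'^{-1}$, which is a product of elementary matrices by Whitehead's Lemma. This gives the first assertion.

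Taking $w'=w^{-1}$ shows that every patched module is a summand of $\Lambda^4$. A sum of three patched modules is isomorphic to the sum of one patched module and $\Lambda^4$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{recognise}
Let $P$ be a projective $\Lambda$--module such that $P[1/N]$ and $P/NP$ are free of rank two over $B$ and $\Lambda/N\Lambda$, respectively. Then $P$ is patched.
\end{lemma}

\begin{proof}
Since $N$ lies in the Jacobson radical of $\widehat\Lambda$, the projective module $P\otimes_\Lambda\widehat\Lambda$ is free of rank two. Inside $P\otimes_\Lambda C$ we have
\[
P=(P\otimes_\Lambda B)\cap(P\otimes_\Lambda\widehat\Lambda),
\]
because this holds for free modules and passes to summands. Bases of $P\otimes_\Lambda B$ and $P\otimes_\Lambda\widehat\Lambda$ give two bases of $P\otimes_\Lambda C$. If $w$ converts coordinates in the first into coordinates in the second, then $P\cong Q(w)$.
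\end{proof}

\section{Composites of moves}\label{composites}
A \emph{move} is an isomorphism
\[
P_1\oplus\dots\oplus P_m\longrightarrow P'_1\oplus\dots\oplus P'_m
\]
which, for some $j$, is the direct sum of an isomorphism $P_j\oplus P_{j+1}\to P'_j\oplus P'_{j+1}$ and of identity maps $P_i=P'_i$ for $i\neq j,j+1$. For $m\geq2$, permutations of the summands and direct sums of isomorphisms $P_i\to P'_i$ are composites of moves.

\begin{proposition}\label{moves}
Let $f$ be an automorphism of $P_1\oplus\dots\oplus P_m$ which is a composite of moves between direct sums of $m$ patched modules. Then the class of $f$ lies in $K_1(\Lambda)_8$.
\end{proposition}

\begin{proof}
Put $L=\Lambda^2$. We define a groupoid whose objects are the non--empty lists $\omega=(w_1,\dots,w_k)$ of elements of $\GL_2(C)$. Write
\[
P(\omega)=Q(w_1)\oplus\dots\oplus Q(w_k),\qquad |\omega|=w_1\cdots w_k.
\]
If $\omega$ and $\omega'$ have lengths $k$ and $k'$, a morphism $\omega\to\omega'$ is represented by an isomorphism
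\begin{equation}\label{rep}
P(\omega)\oplus L^a\longrightarrow P(\omega')\oplus L^{a'},\qquad k+a=k'+a'.
\end{equation}
Two representatives are identified if, after adding identity maps of copies of $L$, they differ by an automorphism whose class lies in $K_1(\Lambda)_8$.

Concatenation of lists extends to a bifunctor $\oplus$: take the direct sum of representatives and collect the additional copies of $L$ at the end. Their order does not matter, since permutation matrices have classes in $K_1(\Lambda)_1$. This bifunctor is associative, and the interchange $\omega\omega'\to\omega'\omega$ is natural in both variables.

Call a morphism \emph{small} if it has a representative (\ref{rep}) with $k+a=3$. Composites and inverses of small morphisms are small. Two such representatives with the same source and target differ by an automorphism of a sum of three patched modules. Hence Lemma \ref{merge} gives
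\begin{equation}\label{thin}
\text{two small morphisms with the same source and target are equal.}
\end{equation}

Lemma \ref{merge} also provides morphisms $\mu\colon(w,w')\to(ww')$, represented with $k+a=2$. They are small, and so are
\[
\mu\oplus1\colon(w,w',w'')\to(ww',w''),\qquad
1\oplus\mu\colon(w,w',w'')\to(w,w'w'').
\]
By (\ref{thin}) we have $\mu(\mu\oplus1)=\mu(1\oplus\mu)$. Define $\mu_\omega\colon\omega\to(|\omega|)$ by applying $\mu$ repeatedly from left to right. Associativity and induction on the length of $\omega'$ yield
\begin{equation}\label{assoc}
\mu_{\omega\omega'}=\mu\circ(\mu_\omega\oplus\mu_{\omega'}).
\end{equation}

Call $g\colon\omega\to\omega'$ \emph{tame} if $\mu_{\omega'}\,g\,\mu_\omega^{-1}$ is small. Tame morphisms are closed under composition and inversion, and small morphisms are tame. By (\ref{thin}), a tame automorphism is the identity. We claim that every move is tame.

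First consider an interchange $\omega\omega'\to\omega'\omega$. By naturality, $\mu_\omega$ and $\mu_{\omega'}$ transform it into the interchange of the two entries of $(|\omega|,|\omega'|)$, which is small. So it is tame, by (\ref{assoc}).

Next consider a move in the last two places,
\[
1\oplus h\colon\ \omega\,(u,v)\longrightarrow\omega\,(u',v').
\]
The morphisms $\mu_\omega\oplus1$ transform it into $1\oplus h\colon(|\omega|,u,v)\to(|\omega|,u',v')$, which is small. Again it is tame, by (\ref{assoc}). If there are only two summands, the move is itself small. An arbitrary move becomes a move in the last two places after interchanging an initial and a final segment of the list. This proves the claim.

Finally, identify each patched module occurring in the given composite, once and for all, with some $Q(w)$. Then $f$ represents a tame automorphism of a list, and hence the identity. This means that its class lies in $K_1(\Lambda)_8$.
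\end{proof}

\section{Modules over finite--by--cyclic groups}\label{fbc}
A group $V$ is \emph{finite--by--cyclic} if it is finite or has the form $F\rtimes_\alpha\Z$ with $F$ finite. Then $\Z V$ is finitely generated as a module over a central subring $\Z$ or $\Z[z,z^{-1}]$, of dimension at most two.

We recall the stability theorems of Bass \cite{Bass}. Let $A$ be an algebra, finitely generated as a module, over a commutative noetherian ring $R$ of dimension at most $d$.
\begin{enumerate}
\item[(B1)] The map $\GL_{d+1}(A)\to K_1(A)$ is surjective.
\item[(B2)] Let $P$ be a projective $A$--module whose localisation at each maximal ideal of $R$ is free of rank greater than $d$. Then $P$ has a direct summand isomorphic to $A$, and $P\oplus A^k\cong P'\oplus A^k$ implies $P\cong P'$.
\end{enumerate}

\begin{proposition}\label{local}
Let $V$ be finite--by--cyclic, and let $P$ be a projective $\Z V$--module of rank $r\geq2$.
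\begin{enumerate}
\item The modules $P\otimes\Q$ and $P/NP$, for all $N\geq2$, are free of rank $r$ over $\Q V$ and $(\Z/N)V$, respectively.
\item $P\cong P_0\oplus(\Z V)^{r-2}$ with $P_0$ of rank two.
\item If $r\geq3$, then $P$ is determined up to isomorphism by its class in $K_0(\Z V)$.
\end{enumerate}
\end{proposition}

The proof uses the following lemma, which for finite groups is due to Swan \cite{Swan}.

\begin{lemma}\label{swan}
Let $V$ be finite--by--cyclic, let $P$ be a projective $\Z V$--module of rank $r$, and let $k$ be $\Q$ or $\mathbb F_p$. Then $[P\otimes k]=r[kV]$ in $K_0(kV)$.
\end{lemma}

\begin{proof}
We may assume $V=F\rtimes_\alpha\Z$. The radical of $kF$ generates a nilpotent ideal of $kV$, and the quotient is a twisted Laurent ring over a semisimple ring. By Farrell and Hsiang \cite{FH}, induction therefore identifies $K_0(kV)$ with the coinvariants $K_0(kF)_\alpha$. This group is torsion free, because $\alpha$ permutes the basis of indecomposable projective modules.

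Let $A_p=\varprojlim(\Z/p^s)V$. Lifting idempotents gives $K_0(A_p)=K_0(\mathbb F_pV)$ and $K_0(\Z_pF)=K_0(\mathbb F_pF)$, where $\Z_p$ denotes the $p$--adic integers. Thus the class of $P\otimes_{\Z V}A_p$ is induced from some $x_p\in K_0(\Z_pF)$. Likewise the class of $P\otimes\Q$ is induced from some $x_0\in K_0(\Q F)$. Let $\chi_p$ and $\chi_0$ be their characters.

For a conjugacy class $c$ of $V$, summing the coefficients over $c$ defines compatible traces $t_c$ on $\Z V$, $\Q V$ and $A_p$. Evaluating them on idempotent matrices gives
\begin{equation}\label{trace}
t_c(P)=\frac1{|F|}\sum_{g\in c\cap F}\chi_p(g^{-1}),\qquad p\text{ prime or }p=0.
\end{equation}
The character of a projective $\Z_pF$--module vanishes on elements of order divisible by $p$, and it determines the class of the module, see Chapter 16 of \cite{Serre}. Using all primes $p$, we conclude from (\ref{trace}) that $t_c(P)=0$ for $c\neq\{1\}$. As the sum of all the $t_c(P)$ is $r$, the traces of $P$ are those of $(\Z V)^r$.

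Let $y_p$ be $x_p$ minus the class of the free module of rank $r$. Its character has sum zero over each conjugacy class of $V$ contained in $F$. If $\ell$ is the order of $\alpha$, the character of $\sum_{i=0}^{\ell-1}\alpha^i_*y_p$ has the same property and is constant on these classes. Hence $\sum_{i=0}^{\ell-1}\alpha^i_*y_p=0$. In the torsion free group of coinvariants this gives $\ell y_p=0$, so $y_p=0$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
For $k=\Q$ or $\mathbb F_p$ we may apply (B2) to the free module $(kV)^r$ with $d=1$. Lemma \ref{swan} then shows that $P\otimes k$ is free. A projective module which is free modulo a nilpotent ideal is free, so the Chinese Remainder Theorem gives (1).

Every maximal ideal of $\Z$ or $\Z[z,z^{-1}]$ contains a prime number. By (1) and Nakayama's Lemma, all localisations of $P$ at maximal ideals are free of rank $r$. Now (2) and (3) follow from (B2) with $d=2$.
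\end{proof}

\begin{corollary}\label{vertex}
Let $V$ be finite--by--cyclic and $m\geq2$. Let $P_1,\dots,P_m$ and $P'_1,\dots,P'_m$ be projective $\Z V$--modules of rank two with $\sum[P_i]=\sum[P'_i]$ in $K_0(\Z V)$. Then there is an isomorphism $\bigoplus P_i\to\bigoplus P'_i$ which is a composite of moves between direct sums of projective modules of rank two.
\end{corollary}

\begin{proof}
Put $L=(\Z V)^2$. By Proposition \ref{local} (2), a move replaces any two adjacent summands by a module of rank two followed by $L$. Working from right to left, we transform the two sums into $P\oplus L^{m-1}$ and $P'\oplus L^{m-1}$ with $[P]=[P']$. By Proposition \ref{local} (3) there is an isomorphism $P\oplus L\cong P'\oplus L$, which is one further move.
\end{proof}

\section{The assembly map}\label{assembly}
We first treat graphs.

\begin{proposition}\label{graph}
Let $Y$ be a $\pi$--CW--complex of dimension at most one with finite--by--cyclic stabilisers. Then the image of the assembly map $H_1^\pi(Y;\bK)\to K_1(\Lambda)$ lies in $K_1(\Lambda)_8$.
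\end{proposition}

\begin{proof}
Write the orbits of vertices and edges as $\pi/V_v$ and $\pi/V_e\times[0,1]$. The two attaching maps of $e$, with targets $o(e)$ and $t(e)$, give induction functors $o_*$ and $t_*$ on projective modules. After induction to $\pi$, both are naturally isomorphic to $\Ind_{V_e}^\pi$.

The spectrum computing $H_*^\pi(Y;\bK)$ is the homotopy cofibre of the map
\[
t_*-o_*\colon\ \bigvee_e\bK(\pi/V_e)\longrightarrow\bigvee_v\bK(\pi/V_v).
\]
So there is an exact sequence
\[
\bigoplus_vK_1(\Z V_v)\to H_1^\pi(Y;\bK)\to\bigoplus_eK_0(\Z V_e)\xrightarrow{\,t_*-o_*\,}\bigoplus_vK_0(\Z V_v).
\]
By (B1) the first group assembles into $K_1(\Lambda)_3$. It therefore suffices to find, for each cycle $x=(x_e)$ in the kernel of $t_*-o_*$, one lift which assembles into $K_1(\Lambda)_8$.

Lifts are obtained as follows. Suppose that $x_e=[P_e]$ for projective modules $P_e$, almost all zero. For each of the finitely many vertices involved, suppose given an isomorphism
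\begin{equation}\label{phi}
\varphi_v\colon\ \bigoplus_{o(e)=v}o_*P_e\oplus(\Z V_v)^2\longrightarrow\bigoplus_{t(e)=v}t_*P_e\oplus(\Z V_v)^2.
\end{equation}
The $P_e$ define a point in the $K$--theory space of the edges, and the $\varphi_v$ define a path between its images under $o_*$ and $t_*$. Together they define a loop in the cofibre which lifts $x$. Up to sign, this loop assembles to the class of the automorphism
\begin{equation}\label{auto}
\bigoplus_v\Ind_{V_v}^\pi\varphi_v\qquad\text{of}\qquad\bigoplus_e\Ind_{V_e}^\pi P_e\oplus\bigoplus_v\Lambda^2,
\end{equation}
where source and target are identified by the natural isomorphisms above.

The ranks of the $x_e$ form an integral cycle in the graph $Y/\pi$. Hence $x$ is the sum of a cycle whose entries are multiples of free modules and a cycle whose entries have rank zero. We treat the two cases separately.

In the first case, orient the edges so that the multiples are non--negative, and take the $\varphi_v$ to be bijections of bases. Then (\ref{auto}) is a monomial matrix with entries in $\pi$, whose class lies in $K_1(\Lambda)_1$.

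In the second case, Proposition \ref{local} (2) allows us to write each non--zero $x_e$ as $[P_e]-[(\Z V_e)^2]$ with $P_e$ of rank two. For each such $e$, add to $Y$ an oppositely oriented copy $\bar e$ of the orbit $e$, and put $P_{\bar e}=(\Z V_e)^2$. The enlarged graph folds equivariantly onto $Y$, and the modules $P_e$ and $P_{\bar e}$ form a cycle which maps to $x$. By naturality we may thus assume that $x_e=[P_e]$, where each $P_e$ is zero or has rank two.

Comparing ranks, we see that the two sides of (\ref{phi}) have the same number of non--zero summands. By Corollary \ref{vertex} we can choose each $\varphi_v$ to be a composite of moves between sums of modules of rank two. Only finitely many modules occur in these moves. By Proposition \ref{local} (1) they become free over $\Q$, and hence after inverting a single integer $N\geq2$. They are also free modulo $N$. So Lemma \ref{recognise} shows that the induced $\Lambda$--modules are all patched with respect to this $N$.

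The identification of source and target in (\ref{auto}) consists of a permutation of the summands and of isomorphisms between single summands. Thus (\ref{auto}) is a composite of moves between sums of patched modules, and Proposition \ref{moves} applies.
\end{proof}

Now let $X$ be the classifying space of $\pi$ for the family of finite--by--cyclic subgroups. We use three known facts.
\begin{enumerate}
\item[(K1)] The map from $X$ to the classifying space for virtually cyclic subgroups induces an isomorphism on $H_*^\pi(-;\bK)$, by Davis, Quinn and Reich \cite{DQR}.
\item[(K2)] If $V$ is virtually cyclic, then $K_q(\Z V)=0$ for $q\leq-2$, and $K_{-1}(\Z V)$ is generated by induction from finite subgroups, by Carter \cite{Carter} and Farrell and Jones \cite{FJ}.
\item[(K3)] For $V=F\rtimes\Z$, let $V^+$ and $V^-$ be the submonoids of elements of non--negative and non--positive degree. Let $NK_q^\pm$ be the kernel of the map $K_q(\Z V^\pm)\to K_q(\Z F)$ induced by sending the elements outside $F$ to zero. Then assembly and inclusion give an isomorphism
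\[
H_q^V(\EE V;\bK)\oplus NK_q^+\oplus NK_q^-\cong K_q(\Z V)
\]
for all $q\in\Z$. This is the twisted Bass--Heller--Swan decomposition, see \cite{FH} and \cite{LS}.
\end{enumerate}

\begin{lemma}\label{compare}
The group $H_1^\pi(X;\bK)$ is generated by the images of $H_1^\pi(X^1;\bK)$ and $H_1^\pi(\EE\pi;\bK)$.
\end{lemma}

\begin{proof}
Let $\bK'(\pi/H)$ be the spectrum computing $H_*^\pi(\pi/H\times\EE\pi;\bK)$. Its homotopy groups are $K'_q(\pi/H)=H_q^H(\EE H;\bK)$, and projection gives a natural transformation $\bK'\to\bK$. Since $X\times\EE\pi$ is a model of $\EE\pi$, we have
\[
H_*^\pi(X;\bK')=H_*^\pi(X\times\EE\pi;\bK)=H_*^\pi(\EE\pi;\bK).
\]
Under this identification, $\bK'\to\bK$ induces the same map as $\EE\pi\to X$.

An injective homomorphism $U\to V$ of infinite finite--by--cyclic groups multiplies degrees by a non--zero integer. It therefore respects the summands $NK_q^+\oplus NK_q^-$ in (K3). For finite groups, $K'_q$ and $K_q$ coincide. Hence, on orbits with finite--by--cyclic stabilisers, $K'_q$ is a direct summand of the coefficient system $K_q$. By (K2), the two systems agree there for $q=-1$ and vanish for $q\leq-2$.

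The spectral sequence (\ref{ss}) now identifies the cokernel of $H_1^\pi(X^1;\bK)\to H_1^\pi(X;\bK)$ with the kernel of
\[
d^2\colon H_2^\pi(X;K_{-1})\longrightarrow H_0^\pi(X;K_0),
\]
and likewise for $\bK'$. The transformation $\bK'\to\bK$ is bijective on the source of $d^2$ and injective on its target. It is therefore bijective on the kernels, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (K1) and the hypothesis, $H_1^\pi(X;\bK)\to K_1(\Lambda)$ is surjective. Lemma \ref{compare} and Proposition \ref{graph}, applied to $X^1$, show that
\[
H_1^\pi(\EE\pi;\bK)\longrightarrow K_1(\Lambda)/K_1(\Lambda)_8
\]
is surjective. By Proposition \ref{graph} again, this map vanishes on the image of $H_1^\pi((\EE\pi)^1;\bK)$. By (\ref{ss}) and (K2), the quotient of $H_1^\pi(\EE\pi;\bK)$ by that image is a subgroup of $H_2^\pi(\EE\pi;K_{-1})$.
\end{proof}

\begin{question}
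Is there an integer $n$ such that $\GL_n(\Z\pi)\to\Wh(\pi)$ is surjective for every Farrell--Jones group $\pi$?
\end{question}

\end{document}
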